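# The exponential complexity of the structure coefficients of symmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Littlewood–Richardson coefficient, a Kostka number, or a character value of the symmetric group can be computed in degree $n$ in time $\exp(O(\sqrt n))$, by tabulating all of them. We prove that, under the randomized exponential time hypothesis, the exponent $1/2$ is optimal for a single coefficient, even modulo any fixed prime. The same exponent is optimal for the thirty changes of basis between the six classical bases of symmetric functions, for Kronecker and plethysm coefficients, and for counting contingency tables and graphs with given degrees. We classify in this way the product, the coproduct, and the internal product in each classical basis. We also prove, unconditionally, that the parity of Littlewood–Richardson coefficients and of Kostka numbers is $\oplus\mathsf P$-complete for unary inputs.

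*Key words and phrases.* Algebraic combinatorics; Hopf bialgebra; Symmetric function; Littlewood–Richardson coefficient; Contingency table; Exponential time hypothesis.

## Introduction

The symmetric functions form the prototype of a combinatorial Hopf bialgebra, and their structure coefficients are among the most studied numbers of algebraic combinatorics. At the end of [Gir17], Giraudo proposes to sort the operations of such structures by their complexity, measured in the size of the objects, and points out that the answer may depend on the basis. Since a complete expansion can be exponentially long, the meaningful question is the cost of one coefficient.

A lot is known at the scale of polynomial reductions. Characters of symmetric groups [Hep94, IPP24] and Kronecker coefficients [IMW17] are $\#\mathsf P$-hard. Narayanan [Nar06] proved the same for Kostka numbers and Littlewood–Richardson coefficients with binary inputs. For unary inputs, which correspond to the question above, this was conjectured by Pak and Panova (see [Pan23]) and recently proved by Panova [Pan26], together with the case of contingency tables.

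These results do not determine the running time. Under the exponential time hypothesis, they exclude time $\exp(n^c)$ for some $c>0$ depending on the reduction. On the other hand, there are only $\exp(O(\sqrt n))$ partitions of $n$, so linear algebra gives all the coefficients of degree $n$ in time $\exp(O(\sqrt n))$.

The purpose of this work is to show that this exhaustive method is essentially optimal. Under the randomized exponential time hypothesis, we prove that there is a constant $C$ such that none of these numbers can be computed in time
$$\exp\left(\sqrt n\;2^{-C\sqrt{\log n}}\right). \tag{1}$$
In particular, time $\exp(n^{1/2-\varepsilon})$ is impossible for every $\varepsilon>0$. This holds for every change of basis between two distinct classical bases, and for the operations marked as hard in Table 1 (Theorem 5.1.1).

| Basis | Product | Coproduct | Internal product |
|---|---|---|---|
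| Monomial, forgotten | Hard | Polynomial | Hard |
| Elementary, complete | Polynomial | Hard | Hard |
| Power sum | Polynomial | Polynomial | Polynomial |
| Schur | Hard | Hard | Hard |

**Table 1.** The cost of one structure coefficient of degree $n$. The hard entries have complexity $\exp(n^{1/2+o(1)})$.

For Littlewood–Richardson coefficients and Kostka numbers, the lower bound holds even modulo any fixed prime $p$, and nondivisibility by $p$ is $\mathsf{Mod}_p\mathsf P$-complete (Theorem 5.1.2). To our knowledge, neither the optimal exponent nor this completeness was known. We do not use the results of [Pan26].

The proof has three ingredients. The first one encodes a Boolean formula with $m$ clauses as a numerical matching problem [GJ79] on distinct integers of size only $m^{1+o(1)}$. It combines routing in the manner of Beneš [Ben65] with the convexity argument of Behrend [Beh46], already used for lower bounds on subset sums in [ALW14, ABHS22]. The second one is the classical fact that, modulo $p$, the Steinberg character is a power of the Vandermonde determinant. Multiplying by this Schur function cancels the denominators of other Schur functions and turns a multiplicity into a number of matchings. The third one, needed for contingency tables, evaluates their number at row sums that are multiples of roots of unity, through a version of the block interpolation of Curticapean [Cur18].

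This paper is organized as follows. Section 1 contains the definitions and the upper bound. The encoding of formulas is constructed in Section 2. It is applied to Schur functions in Section 3 and to the other bases in Section 4. Finally, Section 5 gathers the main theorems and some consequences.

*Note.* Partitions are written in unary, logarithms are in base $2$, and $[n]:=\{1,\dots,n\}$. Implied constants may depend on a fixed prime $p$ or a fixed integer $k$.

## 1. Symmetric functions and exponential time

We set here our notations, prove the upper bound, and state the property from which all the lower bounds follow.

### 1.1. Structure coefficients

We refer to [Mac95, Sta99] for the standard facts about symmetric functions.

#### 1.1.1. Classical bases

The *classical bases* are the monomial, forgotten, elementary, complete, power sum, and Schur bases, denoted by $\mathsf m,\mathsf f,\mathsf e,\mathsf h,\mathsf p,\mathsf s$. For the Hall scalar product, $\mathsf m$ is dual to $\mathsf h$, $\mathsf f$ is dual to $\mathsf e$, $\mathsf s$ is orthonormal, and $\langle\mathsf p_\lambda,\mathsf p_\mu\rangle=z_\lambda\delta_{\lambda\mu}$. The involution $\omega$ is an isometric algebra automorphism. It exchanges $\mathsf m$ with $\mathsf f$ and $\mathsf e$ with $\mathsf h$, sends $\mathsf p_\lambda$ to $\pm\mathsf p_\lambda$, and sends $\mathsf s_\lambda$ to $\mathsf s_{\lambda'}$.

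The *coproduct* is the adjoint of the product. The *internal product* is defined by $\mathsf p_\lambda*\mathsf p_\mu:=z_\lambda\delta_{\lambda\mu}\mathsf p_\lambda$. For $F$ and $G$ of degree $n$, it satisfies
$$\mathsf e_n*F=\omega F,\qquad \langle F*G,\mathsf e_n\rangle=\langle F,\omega G\rangle. \tag{2}$$
The *Littlewood–Richardson coefficients*, *Kostka numbers*, and *characters* are
$$c^\lambda_{\mu\nu}:=\langle\mathsf s_\lambda,\mathsf s_\mu\mathsf s_\nu\rangle,\qquad K_{\lambda\mu}:=\langle\mathsf s_\lambda,\mathsf h_\mu\rangle,\qquad \chi^\lambda(\mu):=\langle\mathsf s_\lambda,\mathsf p_\mu\rangle.$$
The *inverse Kostka*, *Kronecker*, and *plethysm coefficients* are respectively $\langle\mathsf s_\lambda,\mathsf m_\mu\rangle$, $\langle\mathsf s_\lambda,\mathsf s_\mu*\mathsf s_\nu\rangle$, and $\langle\mathsf s_\lambda,\mathsf s_\mu[\mathsf s_\nu]\rangle$. The *degree* of a coefficient is the greatest size of the partitions indexing it.

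#### 1.1.2. The exhaustive algorithm

The next statement is folklore.

**Proposition 1.1.1.** *In degree $n$, all the changes of basis between classical bases, and all the structure coefficients of the product, coproduct, internal product, and plethysm in these bases, can be computed in time $\exp(O(\sqrt n))$.*

*Proof.* There are $\exp(O(\sqrt n))$ partitions of size at most $n$. The expansions of $\mathsf p_r\mathsf m_\mu$ on $\mathsf m$ and of $\mathsf p_r\mathsf s_\mu$ on $\mathsf s$ are computable in polynomial time, the latter by the Murnaghan–Nakayama rule. Iterating gives the matrices expressing $\mathsf p$ on $\mathsf m$ and on $\mathsf s$. The other changes of basis follow by duality, by $\omega$, and by exact inversions and products of matrices. The four operations are explicit in the basis $\mathsf p$. ∎

### 1.2. Maximally hard functions

#### 1.2.1. The hypothesis

A *formula* $\phi$ is a conjunction of clauses, each being a disjunction of three not necessarily distinct literals. We denote by $\#\phi$ its number of satisfying assignments. The *randomized exponential time hypothesis* (rETH) states that, for some $\varepsilon>0$, no bounded-error randomized algorithm decides the satisfiability of formulas on $v$ variables in time $O(2^{\varepsilon v})$. We use two known results.

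- *Sparsification* [IPZ01]. For every $\varepsilon>0$, a formula on $v$ variables can be rewritten, in time $2^{\varepsilon v}v^{O(1)}$, as a disjunction of at most $2^{\varepsilon v}$ formulas on the same variables, with $O_\varepsilon(v)$ clauses each.
- *Isolation* [CIKP08]. If, for every $\varepsilon>0$, satisfiability is decidable in randomized time $O(2^{\varepsilon v})$ under the promise $\#\phi\leqslant1$, then rETH fails.

#### 1.2.2. Reductions

A family of coefficients is *maximally hard* if there is an algorithm with the following property. Given a formula $\phi$ with $m$ clauses and $\#\phi\leqslant1$, it finds $\#\phi$ in time $2^{o(m)}$ by using an oracle for the family, and all its queries have degree at most $m^22^{O(\sqrt{\log m})}$.

**Lemma 1.2.1.** *Assume rETH. For any maximally hard family, there is a constant $C$ such that no bounded-error randomized algorithm computes it in time (1).*

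*Proof.* Suppose that the queries have degree at most $m^22^{c\sqrt{\log m}}$ with $c>0$, and set $C:=c$. An algorithm running in time (1) answers each query in time $2^{o(m)}$, and $O(m)$ repetitions make the total probability of error small. Hence the promise problem is solved in time $2^{o(m)}$. Sparsification preserves the promise, since each formula it produces implies the original one. The promise problem is thus solvable in time $O(2^{\varepsilon v})$ for every $\varepsilon>0$, and isolation contradicts rETH. ∎

## 2. From formulas to numerical systems

A partition of $n$ has at most $\sqrt{2n}$ distinct parts. We must therefore encode a formula with $m$ clauses by integers that are barely larger than $m$. This section provides such an encoding.

### 2.1. Numerical systems

A *$k$-system* in an abelian group is a tuple $(A_1,\dots,A_k;Z)$ of finite subsets of the same cardinality $N$, such that the sum of the elements of $Z$ is the total sum of the elements of the $A_i$. A *matching* is a tuple of bijections $\sigma_i:Z\to A_i$ satisfying
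$$\sigma_1(z)+\dots+\sigma_k(z)=z,\qquad z\in Z.$$
Once the sets are totally ordered, the *sign* of a matching is the product of the signs of the $\sigma_i$. The system *represents* $\phi$ if it has exactly $\#\phi$ matchings and they all have the same sign. This property does not depend on the orders.

**Theorem 2.1.1.** *Let $k\geqslant2$ be fixed. Given a formula $\phi$ with $m\geqslant2$ clauses, one can construct in polynomial time a $k$-system representing $\phi$ and made of subsets of $\{0,\dots,M\}$, where $M\leqslant m\,2^{O(\sqrt{\log m})}$.*

Observe that $N\leqslant M+1$. In the rest of this section, we set
$$d:=\left\lceil\sqrt{\log m}\,\right\rceil,\qquad q:=\left\lceil(7m)^{1/d}\right\rceil,$$
so that $q\leqslant2^{O(d)}$ and $7m\leqslant q^d\leqslant7m\,2^d$. The *grid* is $[q]^d$ with the Euclidean distance.

### 2.2. Exact systems in a grid

#### 2.2.1. Routing

A *walk* is a sequence of points of the grid in which consecutive points are at distance at most $1$.

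**Lemma 2.2.1.** *Consider a list of pairs (source, target) of points of $[q]^d$, in which each point is a source at most three times and a target at most three times. One can join in polynomial time each source to its target by a walk, so that each point is visited at most $6dq+3$ times in total.*

*Proof.* We use induction on $d$, the case $d=0$ being clear. Replacing each source and each target by its line in the last direction gives a bipartite multigraph of degree at most $3q$. By König's theorem, its edges can be properly colored with $3q$ colors in polynomial time. Split the colors into $q$ groups of three.

A pair in the $i$th group first follows the line of its source to the hyperplane $x_d=i$. It is then routed inside this hyperplane, where the induction hypothesis applies. It finally follows the line of its target. The first and last stages add at most $3q+3q$ visits to each point. ∎

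#### 2.2.2. Exact systems

An *exact system* consists of Boolean variables and *constraints*, each being a set of two or three variables. A *solution* is an assignment making exactly one variable of each constraint true.

**Lemma 2.2.2.** *One can construct in polynomial time an exact system with $\#\phi$ solutions, and place its variables and constraints at points of the grid, so that*

1. *each variable belongs to at least one and at most four constraints, and is at distance at most $1$ from them;*
2. *each point carries $O(dq)$ variables and constraints;*
3. *all solutions have the same number of true variables.*

*Proof.* Take a variable for each literal, with the constraints $\{x,\bar x\}$. For each clause $\ell_1\vee\ell_2\vee\ell_3$, add five variables $u,v,v',w,w'$ and the constraints
$$\{\ell_1,u,v\},\quad\{\ell_2,u,v'\},\quad\{v,v',w\},\quad\{u,\bar\ell_3,w'\}.$$
For any values of $\ell_1$ and $\ell_2$, the first three constraints have a unique solution, in which $u=\bar\ell_1\wedge\bar\ell_2$. The last one then has one solution if the clause is true, and none otherwise. We obtain at most $7m$ constraints, which we place at distinct points.

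Give each constraint its own copies of its variables, placed at the same point. List the copies of each variable, and route all the pairs of consecutive copies by Lemma 2.2.1. Let $g_0,\dots,g_t$ be the walk from a copy $x_0$ to the next copy $x_{t+1}$. Add variables $x_1,\dots,x_t,x'_0,\dots,x'_t$ and the constraints $\{x_i,x'_i\}$ and $\{x'_i,x_{i+1}\}$ for $0\leqslant i\leqslant t$. The new objects of index $i$ are placed at $g_i$. These constraints force $x_0=x_{t+1}$ and determine the new variables.

Each variable is now in at most three constraints. Finally, for each variable $y$, add a new variable $y^*$ and the constraint $\{y,y^*\}$ at the same point. Every solution then makes exactly half of the variables true. ∎

### 2.3. A system in a free abelian group

We now turn the exact system of Lemma 2.2.2 into a $k$-system whose elements are short combinations of formal symbols.

#### 2.3.1. Symbols and targets

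In what follows, $c$ is a constraint, $v$ is a variable, and $i\in[2]$. Let $\Gamma$ be the free abelian group on the symbols

- $\delta_{c,i}$, of *weight* $2$;
- $t_{c,i}$ and $t_v$, of weight $1$;
- $\gamma_c$ and, for $v\in c$, $\alpha_{c,v,i}$ and $\beta_{c,v,i}$, of weight $0$.

The weight extends to an additive map $\mathrm{wt}:\Gamma\to\mathbb Z$. Let $Z$ be the set of the *targets*
$$P_{c,v,i}:=\delta_{c,i}+\alpha_{c,v,i},\qquad Q_{c,v,i}:=\delta_{c,i}+\beta_{c,v,i},$$
$$R_{c,v,i}:=\delta_{c,i}+\alpha_{c,v,i}+\beta_{c,v,i},\qquad E_{c,i}:=\delta_{c,i}+(-1)^i\gamma_c.$$
For $v\in c$, we have
$$\sum_{i\in[2]}\left(P_{c,v,i}-R_{c,v,i}+Q_{c,v,i}-E_{c,i}\right)=0. \tag{3}$$
The eight targets of (3) form the *octet* of $(c,v)$. They span a group of rank $7$. Hence (3) is their only relation up to a scalar, and any seven of them are linearly independent.

#### 2.3.2. Gadgets

The sets $A_1$ and $A_2$ are the unions of the sets $X_g$ and $Y_g$, respectively, of the following *gadgets* $g$.

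For $g=(c,i)$, we set
$$X_g:=\{t_g\}\cup\{t_g+\beta_{c,v,i}:v\in c\},\qquad Y_g:=\{\delta_g-t_g\}\cup\{\delta_g-t_g+\alpha_{c,v,i}:v\in c\}.$$

For $g=v$, let $c_1,\dots,c_r$ be the constraints containing $v$. Let $z_1,\dots,z_{8r}$ be the concatenation of the words
$$P_{c_j,v,i}\;\;R_{c_j,v,i}\;\;Q_{c_j,v,i}\;\;E_{c_j,i},$$
first for $i=1$ and $j=1,\dots,r$, and then for $i=2$ and $j=1,\dots,r$. Set $u_0:=t_v$ and $u_h:=z_h-u_{h-1}$. By (3), $u_{8r}=u_0$, so indices can be read modulo $8r$. The set $X_v$ consists of the $u_h$ with $h$ even, and $Y_v$ of those with $h$ odd.

**Lemma 2.3.1.** *The triple $(A_1,A_2;Z)$ is a $2$-system representing $\phi$. The elements of $A_1$ and $A_2$ have weight $1$, and those of $Z$ have weight $2$.*

*Proof.* The weights are immediate. The elements of $X_g$ contain $t_g$, those of $Y_g$ contain $-t_g$, and no target contains such a symbol. Hence different gadgets are disjoint, and $x+y$ can be a target only if $x$ and $y$ are in the same gadget. Join $x\in X_g$ to $y\in Y_g$ by an edge when $x+y$ is a target. We determine the perfect matchings of these bipartite graphs.

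Let $g=(c,i)$. The element $\delta_g$ is not a target, and $\delta_g+\alpha_{c,v,i}+\beta_{c,v',i}$ is a target only if $v=v'$. A perfect matching therefore amounts to choosing one $v\in c$. It covers $P_{c,v,i}$, $Q_{c,v,i}$, and the $R_{c,v',i}$ for $v'\ne v$. When $X_g$ and $Y_g$ are indexed by $\{0\}\cup c$, it is the transposition of $0$ and $v$. Its sign is thus independent of $v$.

Let $g=v$. Two distinct indices $h$ and $h'$ are joined by a cyclic arc of $e\leqslant4r$ terms of $z_1,\dots,z_{8r}$, and $u_{h'}-(-1)^eu_h$ is, up to sign, the alternating sum of this arc. The members of an octet come in pairs at distance $4r$, so the arc contains at most four members of each octet. Octets of different constraints use different symbols. The terms of the arc are therefore linearly independent, and the $u_h$ are distinct.

Suppose that $e\geqslant3$ is odd and that $u_h+u_{h'}$ is a target $z$. A target uses the symbols of only one constraint $c$, so the arc lies in the octet of $(c,v)$. Then $z$ contains no symbol attached to another variable, so it belongs to the same octet. This gives a nontrivial relation between at most five members of the octet, which is impossible.

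The graph of $v$ is thus a cycle of length $8r$, with two perfect matchings. The one that we call *false* covers the $P_{c,v,i}$ and $Q_{c,v,i}$. The one that we call *true* covers the $R_{c,v,i}$ and $E_{c,i}$. They differ by a cycle of length $4r$, so their signs are opposite.

Each constraint $c$ accounts for $2+6\,\#c$ elements of each of the three sets. The gadgets of the variables have as total sum that of all the $P$ and $Q$. The gadget $(c,i)$ has sum $\delta_{c,i}+\sum_{v\in c}R_{c,v,i}$. Since $\delta_{c,1}+\delta_{c,2}=E_{c,1}+E_{c,2}$, we have a $2$-system.

A matching of this system is a choice of a perfect matching in each gadget, covering each target once. Covering $E_{c,i}$ once means that exactly one $v\in c$ is true. Then $P_{c,v,i}$ must be covered by the gadget $(c,i)$, which therefore chooses $v$. With these choices, every target is covered once. Hence matchings correspond bijectively to solutions. Up to a constant, the sign of a matching is $-1$ raised to the number of true variables, and this is constant by Lemma 2.2.2. ∎

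For $k>2$, add symbols $w_{j,z}$ of weight $1$ for $3\leqslant j\leqslant k$ and $z\in Z$. Set $A_j:=\{w_{j,z}:z\in Z\}$, and replace each target $z$ by $z+\sum_jw_{j,z}$. The bijections $\sigma_j$ with $j\geqslant3$ are forced. We obtain a $k$-system representing $\phi$, whose targets have weight $k$.

### 2.4. Back to the integers

It remains to map this system to small integers without creating new relations. A first group of coordinates forces any relation to be local in the grid, and a second one checks local relations.

*Proof of Theorem 2.1.1.* Each symbol $s$ inherits a position $\pi(s)$ from its constraint or variable. The symbols $\alpha_{c,v,i}$, $\beta_{c,v,i}$, and $w_{j,z}$ take the position of their constraint. Each point carries $O(dq)$ symbols. There is a constant $C_0$ such that each element $u=\sum_su_s\,s$ of the system satisfies $\sum_s|u_s|\leqslant C_0$. Moreover, all its symbols are at distance at most $1$ from the position $\pi(u)$ of its gadget or constraint.

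Define additive maps on $\Gamma$ by
$$\theta_1(u):=\sum_su_s\,\mathrm{wt}(s)\,\pi(s)\in\mathbb Z^d,\qquad \theta_2(u):=\sum_su_s\,\mathrm{wt}(s)\,\|\pi(s)\|^2\in\mathbb Z.$$
Let $a_j\in A_j$ and $z\in Z$, and assume that $a_1+\dots+a_k$ and $z$ have the same images by $\theta_1$ and $\theta_2$. They also have the same weight. Expanding the square shows that they have the same image by
$$V(u):=\sum_su_s\,\mathrm{wt}(s)\,\|\pi(s)-\pi(z)\|^2.$$
Set $r_j:=\|\pi(a_j)-\pi(z)\|$. Since $a_j$ has weight $1$,
$$V(a_j)\geqslant r_j^2-2C_0(2r_j+1),\qquad\text{whereas}\qquad V(z)\leqslant2C_0.$$
Thus all the $r_j$ are bounded by a constant independent of $d$.

Similarly, $\|\theta_1(u)-\mathrm{wt}(u)\pi(u)\|\leqslant2C_0$ for each element $u$ of the system. So two elements $u,u'$ of the same set with $\theta_1(u)=\theta_1(u')$ have positions at distance at most $4C_0$. In both situations, all the symbols involved lie in a ball of constant integer radius $R$.

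Color each symbol by its position modulo $2R+1$ together with its rank among the symbols at its position. There are $2^{O(d)}$ colors, which we identify with consecutive positive integers $\mathrm{col}(s)$. Distinct symbols in a ball of radius $R$ have distinct colors. Let $H:=(k+1)C_0$ and
$$\theta_3(u):=\Big(\sum_su_s\,\mathrm{col}(s)^j\Big)_{0\leqslant j<H}\in\mathbb Z^H.$$
By the Vandermonde determinant, $\theta_3$ does not vanish on any nonzero combination of at most $H$ symbols of distinct colors. Consequently, $\theta:=(\theta_1,\theta_2,\theta_3)$ is injective on each set of the system, and $\theta(a_1+\dots+a_k-z)=0$ implies $a_1+\dots+a_k=z$.

For each coordinate $\theta^{(j)}$ of $\theta$, let $b_j$ be the least integer greater than $k+1$ times its maximal absolute value on the system. Set
$$\Theta:=\sum_jb_1\cdots b_{j-1}\,\theta^{(j)}.$$
On a signed sum of at most $k+1$ elements of the system, $\Theta$ vanishes only if $\theta$ does, as one sees by reducing successively modulo $b_1,b_2,\dots$. Hence the image of the system by $\Theta$ represents $\phi$. Its elements are bounded in absolute value by
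$$M_0:=\prod_jb_j\leqslant O(q)^d\cdot O(dq^2)\cdot2^{O(d)}\leqslant m\,2^{O(d)}.$$
Translating each $A_j$ by $M_0$ and $Z$ by $kM_0$ ends the proof. ∎

## 3. Schur functions

We express here the signed number of matchings of a system by coefficients involving Schur functions. In all this section, the systems are those of Theorem 2.1.1.

### 3.1. The Steinberg congruence

#### 3.1.1. Products of alternants

Identify a set $A$ of $N$ nonnegative integers with its decreasing sequence, and let $\rho:=(N-1,\dots,1,0)$. In the variables $x_1,\dots,x_N$, the *alternant* $\mathsf a_A:=\det(x_i^a)_{i\in[N],a\in A}$ satisfies $\mathsf a_A=\mathsf a_\rho\,\mathsf s_{A-\rho}$. If $(A_1,\dots,A_k;Z)$ represents $\phi$, expanding the determinants gives
$$[x^Z]\;\mathsf a_{A_1}\cdots\mathsf a_{A_k}=\pm\#\phi. \tag{4}$$
Let $p$ be a prime. In the integral domain $\mathbb F_p[x_1,\dots,x_N]$, we have $\mathsf a_{p\rho}=\mathsf a_\rho^{\,p}$. Dividing by $\mathsf a_\rho$ gives the *Steinberg congruence*
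$$\mathsf s_{(p-1)\rho}\equiv\mathsf a_\rho^{\,p-1}\pmod p. \tag{5}$$

#### 3.1.2. Littlewood–Richardson coefficients

**Theorem 3.1.1.** *Let $p$ be a fixed prime. Given a formula $\phi$ with $m$ clauses, one can construct in polynomial time partitions $\lambda,\mu,\nu$, contained in a square of side $m\,2^{O(\sqrt{\log m})}$, such that*
$$c^\lambda_{\mu\nu}\equiv\pm\#\phi\pmod p.$$

*Proof.* Take a $p$-system representing $\phi$, and set
$$F:=\mathsf s_{(p-1)\rho}\,\mathsf s_{A_1-\rho}\cdots\mathsf s_{A_p-\rho},\qquad\nu:=Z-\rho.$$
By (5), in $N$ variables, $\mathsf a_\rho F\equiv\mathsf a_{A_1}\cdots\mathsf a_{A_p}$ modulo $p$. Since $\nu$ has at most $N$ parts, $\langle F,\mathsf s_\nu\rangle=[x^Z]\,\mathsf a_\rho F$. By (4), this is congruent to $\pm\#\phi$.

The $p+1$ partitions appearing in $F$ have at most $M+1$ rows and $pM$ columns. Place their diagrams corner to corner, with no common row or column. This forms a skew shape $\lambda/\mu$ contained in a square of side $O(M)$, and $\mathsf s_{\lambda/\mu}=F$. Therefore $\langle F,\mathsf s_\nu\rangle=c^\lambda_{\mu\nu}$. ∎

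For instance, let $p=2$ and $A_1=A_2=\{4,2,0\}$, so that $F=\mathsf s_{21}^3$. The sets $Z=\{8,4,0\}$, $\{6,4,2\}$, and $\{5,4,3\}$ admit $1$, $2$, and $0$ matchings. The multiplicities of $\mathsf s_{63}$, $\mathsf s_{432}$, and $\mathsf s_{333}$ in $F$ are $1$, $8$, and $2$, which have the same parities.

#### 3.1.3. Kostka numbers

A Kostka number involves only one Schur function. To recover a product, we use a formula of Littlewood [Lit51] (see also [Mac95, I.5, Ex. 24]). If $\lambda$ has empty $r$-core and $r$-quotient $(\lambda^{(1)},\dots,\lambda^{(r)})$, then $|\lambda|=r\sum_i|\lambda^{(i)}|$ and, for any symmetric function $G$,
$$\langle\mathsf s_\lambda,G(x_1^r,x_2^r,\dots)\rangle=\pm\langle\mathsf s_{\lambda^{(1)}}\cdots\mathsf s_{\lambda^{(r)}},G\rangle. \tag{6}$$
Any tuple of $r$ partitions is the quotient of such a $\lambda$, which is computable in polynomial time.

**Theorem 3.1.2.** *Let $p$ be a fixed prime. Given a formula $\phi$ with $m$ clauses, one can construct in polynomial time partitions $\lambda,\mu$ of size at most $m^22^{O(\sqrt{\log m})}$ such that $K_{\lambda\mu}\equiv\pm\#\phi\pmod p$.*

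*Proof.* Take a $k$-system representing $\phi$ with $k:=2(p-1)$, and set
$$F:=\mathsf s_{(p-1)\rho}^{\,2}\,\mathsf s_{A_1-\rho}\cdots\mathsf s_{A_k-\rho}.$$
By (5), in $N$ variables, $F\equiv\mathsf a_{A_1}\cdots\mathsf a_{A_k}$ modulo $p$. Hence, by (4), $\langle F,\mathsf h_Z\rangle=[x^Z]F\equiv\pm\#\phi$.

Let $r:=p^2\geqslant2p$. Let $\lambda$ have empty $r$-core, and have as $r$-quotient the $2p$ partitions appearing in $F$, completed by empty ones. Let $\mu$ contain each nonzero element of $Z$ exactly $r$ times. We have $\mathsf h_\mu=\mathsf h_Z^{\,r}\equiv\mathsf h_Z(x_1^r,x_2^r,\dots)$ modulo $p$. By (6), $K_{\lambda\mu}\equiv\pm\langle F,\mathsf h_Z\rangle$. Finally, $|\lambda|=|\mu|=O(M^2)$. ∎

### 3.2. Characters and inverse Kostka numbers

No congruence is needed here. We use the terms of minimal length of a Schur function, studied in [CS04].

**Proposition 3.2.1.** *Given a formula $\phi$ with $m$ clauses, one can construct in polynomial time partitions $\lambda,\mu$ of size at most $m^22^{O(\sqrt{\log m})}$ such that $\chi^\lambda(\mu)=\langle\mathsf s_\lambda,\mathsf m_\mu\rangle=\pm\#\phi$.*

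*Proof.* Let $(X,Y;Z)$ be a $2$-system representing $\phi$. Let $\lambda$ have Frobenius coordinates $(X\,|\,Y)$, and let $\mu$ have the parts $z+1$ for $z\in Z$. Both have the same size, which is $O(M^2)$.

By the Giambelli formula, $\mathsf s_\lambda=\det(\mathsf s_{(x|y)})_{x\in X,y\in Y}$. Modulo products of two symmetric functions of positive degrees,
$$\mathsf s_{(x|y)}=\sum_{j=0}^y(-1)^j\,\mathsf h_{x+1+j}\,\mathsf e_{y-j}\equiv(-1)^y\,\mathsf h_{x+y+1}\equiv(-1)^y\,\frac{\mathsf p_{x+y+1}}{x+y+1}.$$
The determinant has order $N$ and $\mu$ has $N$ parts. So only these linear terms contribute to the coefficients of $\mathsf h_\mu$ and of $\mathsf p_\mu/\prod_j\mu_j$ in $\mathsf s_\lambda$. Both coefficients are therefore equal, up to the same sign, to the signed number of matchings. Since the parts of $\mu$ are distinct, $z_\mu=\prod_j\mu_j$, and the statement follows. ∎

## 4. The other bases

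We treat here the scalar products that do not involve Schur functions. In all this section, $(X,Y;Z)$ is the $2$-system representing $\phi$ given by Theorem 2.1.1, and $U:=4M+1$.

### 4.1. Monomial functions and power sums

**Proposition 4.1.1.** *The structure coefficients of the product in the basis $\mathsf m$ are maximally hard. So are the scalar products of the pairs of bases $(\mathsf p,\mathsf h)$, $(\mathsf m,\mathsf p)$, $(\mathsf m,\mathsf e)$, $(\mathsf m,\mathsf m)$, and $(\mathsf m,\mathsf f)$.*

*Proof.* Consider the partitions with distinct parts
$$\lambda:=\{3U+2x:x\in X\},\quad\mu:=\{4U+2y:y\in Y\},\quad\nu:=\{7U+2z:z\in Z\},\quad\kappa:=\lambda\cup\mu.$$
They have size $O(M^2)$. The parts of $\nu$ lie between $7U$ and $8U-1$. So a set of parts of $\kappa$ adding up to one of them consists of one part of $\lambda$ and one part of $\mu$. The ways to group the parts of $\kappa$ into those of $\nu$ are thus the matchings of the system. This gives
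$$[x^\nu]\,\mathsf m_\lambda\mathsf m_\mu=\#\phi,\qquad\langle\mathsf p_\kappa,\mathsf h_\nu\rangle=[x^\nu]\,\mathsf p_\kappa=\#\phi.$$
For $a\ne b$, the coefficient of $\mathsf h_a\mathsf h_b$ is $-(a+b)$ in $\mathsf p_{a+b}$, and $2(-1)^{a+b}$ in $\mathsf e_{a+b}$. Hence
$$\langle\mathsf m_\kappa,\mathsf p_\nu\rangle=\pm z_\nu\,\#\phi,\qquad\langle\mathsf m_\kappa,\mathsf e_\nu\rangle=\pm2^N\,\#\phi.$$

Finally, since $\kappa$ has distinct parts, Möbius inversion on the set partitions $\tau$ of its parts [Dou72] gives
$$\mathsf m_\kappa=\sum_\tau\prod_{B\in\tau}(-1)^{\#B-1}(\#B-1)!\;\mathsf p_{\sum B}.$$
The same holds for $\mathsf m_\nu$ and, up to signs, for $\mathsf f_\nu$. In the scalar product of two such expansions, only the terms whose blocks all have size at most $2$ matter modulo $2$. On the side of $\kappa$, these blocks have sums less than $9U$. On the side of $\nu$, a block of size $2$ has sum at least $14U$. The surviving terms therefore correspond to the matchings. Each one is $\pm z_\nu$, which is odd. Thus $\langle\mathsf m_\kappa,\mathsf m_\nu\rangle$ and $\langle\mathsf m_\kappa,\mathsf f_\nu\rangle$ have the parity of $\#\phi$. ∎

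### 4.2. Contingency tables

Let $\mathsf u$ be $\mathsf h$ (resp. $\mathsf e$). The number $\langle\mathsf u_\lambda,\mathsf h_\mu\rangle$ counts the matrices with entries in $\mathbb N$ (resp. in $\{0,1\}$) having column sums $\lambda$ and row sums $\mu$.

#### 4.2.1. A polynomial in the row sums

Let $T:=13U-2$, and let $a=(a_1,\dots,a_{3N})$ be the list of the integers
$$3U+x\quad(x\in X),\qquad4U+y\quad(y\in Y),\qquad6U-z\quad(z\in Z).$$
We have $0<a_i<T/2$ and $|a|=N(T+2)$. Moreover, $3M<U$, and $3+4+6$ is the only way to write $13$ as a sum of three terms in $\{3,4,6\}$. Hence $[3N]$ has exactly $\#\phi$ partitions into triples $\{i,j,l\}$ such that $a_i+a_j+a_l=T+2$.

In the variables $y_1,\dots,y_{3N}$, set
$$G(F):=\sum_{e\geqslant0}F(F-1)\cdots(F-e+1)\,\mathsf u_e(y),\qquad\Psi(F_1,\dots,F_T):=[y^a]\prod_{r\in[T]}G(F_r).$$
Then $\Psi$ is a polynomial with integer coefficients and total degree at most $|a|$.

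**Lemma 4.2.1.** *Let $F\in\mathbb N^T$ and $S:=|F|-|a|$. If $S<0$, then $\Psi(F)=0$. Otherwise,*
$$\langle\mathsf u_a\mathsf u_1^S,\mathsf h_F\rangle=\frac{S!}{F_1!\cdots F_T!}\,\Psi(F).$$

*Proof.* The number $\Psi(F)$ is a sum over the matrices with $T$ rows and column sums $a$. A matrix with row sums $e_r$ contributes $\prod_rF_r!/(F_r-e_r)!$ if $e_r\leqslant F_r$ for all $r$, and $0$ otherwise. In the first case, it has $S!/\prod_r(F_r-e_r)!$ extensions, by $S$ columns of sum $1$, to a matrix with row sums $F$. In the second case, it has none. ∎

#### 4.2.2. Evaluation at roots of unity

**Lemma 4.2.2.** *Let $\xi\in\mathbb C$ be a primitive $T$th root of unity. Then*
$$[t^{NT}]\;\Psi(t\xi,t\xi^2,\dots,t\xi^T)=\pm\big(T(T+1)\big)^N\,\#\phi.$$

*Proof.* Denote by $\mathrm{cyc}$ the number of cycles of a permutation. We have
$$F(F-1)\cdots(F-e+1)=\sum_{\tau\in\mathfrak S_e}\mathrm{sgn}(\tau)F^{\mathrm{cyc}(\tau)},\qquad\mathsf u_e=\frac1{e!}\sum_{\sigma\in\mathfrak S_e}\epsilon(\sigma)\,\mathsf p_{\mathrm{type}(\sigma)},$$
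where $\epsilon=1$ if $\mathsf u=\mathsf h$, and $\epsilon=\mathrm{sgn}$ if $\mathsf u=\mathsf e$. Expanding the power sums amounts to coloring each cycle of $\sigma$ by an element of $[3N]$.

The resulting weight of a colored pair $(\sigma,\tau)$ is multiplicative over the orbits of the group that it generates. By the exponential formula, $\log G(F)$ is the same sum restricted to the transitive pairs. Summing over $F=t\xi^r$ gives
$$\prod_{r\in[T]}G(t\xi^r)=\exp\Bigg(T\sum_{e\geqslant1}\frac1{e!}\sum_{\substack{(\sigma,\tau)\in\mathfrak S_e^2\text{ transitive}\\ T\,\mid\,\mathrm{cyc}(\tau)}}\epsilon(\sigma)\,\mathrm{sgn}(\tau)\,t^{\mathrm{cyc}(\tau)}\,\mathsf p_{\mathrm{type}(\sigma)}(y)\Bigg).$$

Call $e-\mathrm{cyc}(\tau)$ the *defect* of a transitive pair. The cycles of $\sigma$ and of $\tau$ are the vertices of a connected graph with $e$ edges, so the defect is at least $\mathrm{cyc}(\sigma)-1$.

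A contribution to $y^at^{NT}$ comes from a collection of colored transitive pairs of total defect $|a|-NT=2N$. Each of them satisfies $e\geqslant T$. Since all the $a_i$ are less than $T/2$, it uses a number $\ell\geqslant3$ of colors, and its defect is at least $\ell-1\geqslant2\ell/3$. All the $3N$ colors occur, so equality holds everywhere. Thus the sets of colors partition $[3N]$ into triples. For a triple $\{i,j,l\}$, the permutation $\sigma$ has three cycles, of lengths $a_i,a_j,a_l$, and the defect is $2$. Since $T$ divides $e-2$ and $e<3T/2$, we have $e=T+2$.

It remains to compute the weight of such a triple. There are $e!/(a_ia_ja_l)$ colored permutations $\sigma$. The permutation $\tau$ is even, and is either a $3$-cycle or a product of two disjoint transpositions, connecting the three cycles of $\sigma$. The number of choices for $\tau$ is
$$a_ia_ja_l\big(2+(a_i-1)+(a_j-1)+(a_l-1)\big)=a_ia_ja_l\,(T+1).$$
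Each triple therefore has weight $\epsilon(\sigma)\,T(T+1)$, and $\epsilon(\sigma)$ depends only on $T$. The factor $1/N!$ of the exponential cancels the orderings of the triples. ∎

#### 4.2.3. Interpolation

**Theorem 4.2.3.** *The numbers $\langle\mathsf h_\lambda,\mathsf h_\mu\rangle$ and $\langle\mathsf e_\lambda,\mathsf h_\mu\rangle$ are maximally hard.*

*Proof.* By Linnik's theorem [Lin44], there is a prime $p\equiv1\pmod{2T}$ with $p\leqslant T^{O(1)}$. We find it, together with an element $\eta$ of order $T$ in $\mathbb F_p^*$, by exhaustive search. Let $\eta_r\in[p-1]$ represent $\eta^r$. Write $\eta_r=\sum_{0\leqslant l<L}b_{r,l}2^l$ with $b_{r,l}\in\{0,1\}$ and $L=O(\log m)$.

There is a ring morphism $\mathbb Z[\xi]\to\mathbb F_p$ sending $\xi$ to $\eta$. By Lemma 4.2.2,
$$[t^{NT}]\;\Psi(t\eta_1,\dots,t\eta_T)\equiv\pm\big(T(T+1)\big)^N\#\phi\pmod p.$$
Since $p>T+1$ and $\#\phi\leqslant1$, it is enough to compute the polynomial $\Psi(t\eta_1,\dots,t\eta_T)$.

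Split $[T]$ into at most $\lceil m/\log^3m\rceil$ groups of size at most $B=2^{O(\sqrt{\log m})}$, and let $g(r)$ be the group of $r$. Introduce a variable $t_{g,l}$ for each group $g$ and each $l<L$. There are $J=O(m/\log^2m)$ such variables. Let $\widetilde\Psi$ be obtained from $\Psi$ by the substitution
$$F_r:=\sum_lb_{r,l}\,t_{g(r),l}.$$
The polynomial $\widetilde\Psi$ has total degree at most $|a|$. By Newton's formula of finite differences, it can be computed from its values at the points of $\mathbb N^J$ whose coordinates have sum at most $|a|$. There are at most $(|a|+1)^J=2^{O(m/\log m)}$ such points, so this takes time $2^{o(m)}$.

At each of these points, $|F|\leqslant B\,|a|\leqslant m^22^{O(\sqrt{\log m})}$. By Lemma 4.2.1, the value of $\widetilde\Psi$ is zero or is given by one query of degree $|F|$. The specialization $t_{g,l}:=2^lt$ finally gives the required polynomial. ∎

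## 5. The hierarchy

We are now in position to state the main results.

### 5.1. Main theorems

**Theorem 5.1.1.** *The coefficients of the change of basis between any two distinct classical bases are maximally hard, and so are the structure coefficients marked as hard in Table 1. Each of these families can be computed in time $\exp(O(\sqrt n))$. Under rETH, there is a constant $C$ such that none of them can be computed in time $\exp(\sqrt n\,2^{-C\sqrt{\log n}})$. The other entries of Table 1 can be computed in polynomial time.*

*Proof.* Up to a factor $z_\mu$, a coefficient of a change of basis is a scalar product between two classical bases that are not dual to each other. Up to symmetry and $\omega$, there are ten such pairs:

| Pairs of bases | Statement |
|---|---|
| $(\mathsf s,\mathsf h)$ | Theorem 3.1.2 |
| $(\mathsf s,\mathsf p)$, $(\mathsf s,\mathsf m)$ | Proposition 3.2.1 |
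| $(\mathsf p,\mathsf h)$, $(\mathsf m,\mathsf p)$, $(\mathsf m,\mathsf e)$, $(\mathsf m,\mathsf m)$, $(\mathsf m,\mathsf f)$ | Proposition 4.1.1 |
| $(\mathsf h,\mathsf h)$, $(\mathsf e,\mathsf h)$ | Theorem 4.2.3 |

The product is maximally hard in $\mathsf s$ by Theorem 3.1.1, in $\mathsf m$ by Proposition 4.1.1, and in $\mathsf f$ by applying $\omega$. The bases $\mathsf e$, $\mathsf h$, and $\mathsf p$ are multiplicative. The column of the coproduct follows by duality.

The internal product is explicit in $\mathsf p$. By (2), and since $\mathsf m_{1^n}=\mathsf e_n$, we have $\mathsf e_n*\mathsf e_\lambda=\mathsf h_\lambda$ and $\mathsf m_{1^n}*\mathsf m_\lambda=\mathsf f_\lambda$. Its structure coefficients in $\mathsf e$ and in $\mathsf m$ therefore include changes of basis. Again by (2), the coefficient of $\mathsf h_{1^n}$ in $\mathsf h_\lambda*\mathsf h_\mu$ is $\langle\mathsf h_\lambda,\mathsf e_\mu\rangle$, and that of $\mathsf f_{(n)}$ in $\mathsf f_\lambda*\mathsf f_\mu$ is $\langle\mathsf f_\lambda,\mathsf m_\mu\rangle$. For $\mathsf s$, we use the theorem of Murnaghan and Littlewood, with the range of stability of [BOR11]. If $|\lambda|=|\mu|+|\nu|$ and $n:=3|\lambda|$, then
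$$c^\lambda_{\mu\nu}=\left\langle\mathsf s_{(n-|\lambda|,\lambda)},\ \mathsf s_{(n-|\mu|,\mu)}*\mathsf s_{(n-|\nu|,\nu)}\right\rangle. \tag{7}$$
The time bounds follow from Proposition 1.1.1 and Lemma 1.2.1. ∎

Recall that $\mathsf{Mod}_p\mathsf P$ is the class of the languages $\{w:p\nmid f(w)\}$ with $f\in\#\mathsf P$, and that $\oplus\mathsf P=\mathsf{Mod}_2\mathsf P$.

**Theorem 5.1.2.** *Let $p$ be a prime. The residues modulo $p$ of the Littlewood–Richardson coefficients, Kostka numbers, inverse Kostka numbers, characters, and Kronecker coefficients are maximally hard. For each of these families, deciding whether a coefficient is nonzero modulo $p$ is $\mathsf{Mod}_p\mathsf P$-complete under polynomial-time many-one reductions.*

*Proof.* Theorems 3.1.1 and 3.1.2, Proposition 3.2.1, and (7) give in each family a single coefficient congruent to $\pm\#\phi$, of the required degree. This proves maximal hardness. Since the Cook–Levin reduction can be made parsimonious, it also proves $\mathsf{Mod}_p\mathsf P$-hardness.

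Each of these functions is a difference $f-g$ of two functions of $\#\mathsf P$. This follows respectively from the Littlewood–Richardson rule, the description by tableaux, the Jacobi–Trudi formula, the Murnaghan–Nakayama rule, and [BI08]. Since $f-g\equiv f+(p-1)g$ modulo $p$, the languages are in $\mathsf{Mod}_p\mathsf P$. ∎

### 5.2. Other consequences

**Proposition 5.2.1.** *The upper and lower time bounds of Theorem 5.1.1 also hold for the plethysm coefficients of degree $n$, and for the number of labeled simple graphs with a given sequence of positive degrees of sum $2n$.*

*Proof.* We have $\mathsf s_2[\mathsf s_\lambda]-\mathsf s_{11}[\mathsf s_\lambda]=\mathsf s_\lambda(x_1^2,x_2^2,\dots)$. By (6), $c^\lambda_{\mu\nu}$ is therefore, up to sign, a difference of two plethysm coefficients of degree $2|\lambda|$. These are thus maximally hard, and Proposition 1.1.1 gives the upper bound.

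For graphs, consider a query of Theorem 4.2.3 with $\mathsf u=\mathsf e$. Take $T$ vertices of degrees $F_r+T-1$, and one vertex for each column, whose degree is the column sum. The total degrees of the two classes differ by $T(T-1)$. This forces the first class to be a clique and the second one to be independent, so the graphs correspond to the matrices. Only $\binom T2=O(M^2)$ edges have been added, and the lower bound follows.

For the upper bound, remove a vertex and sum over the multiset of the degrees of its neighbors, with binomial weights. The states and the transitions of this recurrence are indexed by partitions of size at most $2n$, and there are $\exp(O(\sqrt n))$ of these. ∎

Since the partitions of Theorem 3.1.1 fit in a square, our results can also be read in Schubert calculus. An intersection number of three Schubert classes in a Grassmannian of $\mathbb C^D$ can be computed in time $\exp(O(D))$. Under rETH, even its parity cannot be computed in time $\exp(D^{1-\varepsilon})$ for any $\varepsilon>0$.

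## Concluding remarks

We have determined, under rETH, the hierarchy asked for in [Gir17] for the symmetric functions in their classical bases. It has two levels, polynomial time and time $\exp(n^{1/2+o(1)})$. Let us mention three remaining questions.

First, the exponents of our two bounds differ by a factor $2^{O(\sqrt{\log n})}$, which comes from Section 2. We do not know whether it can be replaced by a power of $\log n$.

Second, the proof of Theorem 4.2.3 divides by factorials and uses a large prime. It leaves open the complexity of the number of contingency tables modulo a fixed prime.

Finally, the analogous question can be asked for the quasi-symmetric functions, and for the supershuffle product of permutations studied in [Gir17]. The dimensions there are $2^{n-1}$ and $n!$, and one may ask whether a single structure coefficient is again almost as hard as the whole table.
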